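# Splitting schemes of arbitrary order for the nonuniformly forced Swift–Hohenberg equations with unconditional decay of the Lyapunov functional

Claude

*Autonomous unpublished manuscript*

## Abstract

Long simulations of pattern formation need time steps that are cheap and never increase the free energy. Coelho, Vitral, Pontes & Mangiavacchi proposed a second order splitting scheme, with internal iterations, for the nonuniformly forced cubic (SH3) and quintic (SH35) Swift–Hohenberg equations, under generalized Dirichlet (GDBC) or periodic (PBC) boundary conditions. Keeping their grid and discrete Lyapunov functional, we construct splitting schemes of any order $p\ge2$ without internal iterations. A step consists of a fixed number of pentadiagonal sweeps and costs $O(N)$ operations on $N$ nodes. We prove that the unmodified functional decreases for every sequence of time steps, with no global Lipschitz assumption. The error is $O(\tau^p+h^2)$ for PBC and $O(\tau^2+h^2)$ for GDBC, with no relation between the time step $\tau$ and the mesh size $h$. The GDBC estimate needs only $H^4$ spatial regularity, so it allows for the corner singularities. We also show that the earlier quintic target scheme can increase the functional.

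**Keywords:** Swift–Hohenberg equation; Lyapunov functional; Operator splitting; Finite difference methods

## 1. Introduction

Rolls, targets and localized patches appear in many systems driven beyond an instability threshold. The Swift–Hohenberg (SH) equation [1] is the standard model for their selection, and its quintic version also supports stable localized states [2]. Both equations are gradient flows of a Lyapunov functional. Patterns settle slowly, so a useful scheme must preserve the decay of this functional over many steps.

Christov & Pontes (2002) [3] treated SH3 with rigid walls by a Crank–Nicolson type scheme, solved by internal iterations and coordinate splitting. Splitting is attractive here because the fast Fourier transform does not diagonalize the clamped biharmonic operator. Coelho *et al.* (2020) [4] extended the method to SH35, PBC and Gaussian forcings. Their evidence for nonlinear stability and convergence is computational. They leave uniqueness of the numerical solution open, and their quintic energy balance contains a remainder of indefinite sign.

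Much has since been proved for linear schemes without splitting. Fu, Tang & Yang [5] and Fu, Shen & Yang [6] obtained unconditional decay of the original energy for implicit–explicit and exponential Runge–Kutta methods. They require a Lipschitz nonlinearity and positivity conditions on the coefficients, with examples up to order three. Sun *et al.* [7] and Li, Niu & Yang [8] removed the Lipschitz assumption for the SH and phase-field crystal equations. Quan, Zheng & Zhou [9] reached arbitrary order under a step restriction, and Quan *et al.* [10] reached order eight for a modified energy. For SH with finite differences, Yonekura *et al.* [11] proved decay, boundedness and first order convergence for sufficiently small steps. All these methods invert or exponentiate a multidimensional operator.

The present article obtains arbitrary order and unconditional decay of the original functional **using only one-dimensional solves** (Theorem 1). It also proves mesh-independent error estimates, including one for rigid walls, where the mixed derivative does not commute with the directional operators (Theorem 2). To our knowledge, no earlier splitting scheme has been shown to have both properties, even at second order.

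Several ingredients are borrowed. Filtering a stiff vector field before applying an explicit method is due to Bassenne, Fu & Mani [12], and our one-dimensional filter is that of Calvo *et al.* [13]. Such filters have been studied with approximate factorization [14] and used for $L^2$ stability of nonlinear diffusion [15]. Factorized stabilization is classical [16], also for fourth order equations [17]. We compare stages much as in [9], derive pointwise bounds from the energy as in [7, 8], use spline averages as in [18], and shift the error as in [19]. The new points are the nonlinear energy law for the product filter and its uniform $L^2$ stability with rigid walls.

Section 2 presents the equations, the scheme and the spatial estimates. Section 3 proves stability, decay of the functional and convergence. Section 4 discusses the scope of the results, and Section 5 concludes.

## 2. Mathematical modelling and numerical scheme

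### 2.1. Governing equations

On $\Omega=(0,L)^2$ we consider

$$
u_t=-\mu(u),\qquad \mu(u)=\alpha(q_0^2+\nabla^2)^2u+W'(u),\qquad
W(\mathbf x,s)=-\frac{\epsilon(\mathbf x)}2s^2-\frac\beta4s^4+\frac\gamma6s^6, \tag{1}
$$

where primes on $W$ denote derivatives in $s$. The boundary conditions are PBC or GDBC, the latter meaning $u=\partial u/\partial n=0$. We assume that $\alpha>0$, that $\epsilon$ is bounded, and that either $\gamma>0$ or $\gamma=0>\beta$. This covers SH3 and SH35, and gives $W\ge s^2/2-C_W$ for some $C_W>0$.

We use the grid of [4], with $h=L/m$, $m\ge24$, and nodes $x_i=(i-\frac12)h$, $y_j=(j-\frac12)h$. For PBC, $V_h$ is the space of periodic grid functions and all nodes are called free. For GDBC, $V_h$ consists of the functions on $\mathbb Z^2$ that vanish outside the free nodes $2\le i,j\le m-1$. The projection $E$ sets all non-free values to zero, and $I_hu\in V_h$ collects the values of $u$ at the free nodes.

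The inner product is $(v,w)=h^2\sum v_{ij}\bar w_{ij}$, summed over one period or over $\mathbb Z^2$. Its norm is $\|\cdot\|$, while $\|\cdot\|_k$ is the Sobolev $H^k$ norm. Positive constants $C,c$ are independent of $h$, $\tau$ and the step number unless stated otherwise.

Let $\delta_x^2,\delta_y^2$ be the centered second differences and $\Delta_h=\delta_x^2+\delta_y^2$. On $V_h$ define

$$
K=\alpha E(q_0^2+\Delta_h)^2,\qquad
\mathcal F_h(v)=\tfrac12(Kv,v)+h^2\sum W(\mathbf x_{ij},v_{ij}),\qquad
\mu_h(v)=Kv+W'(v).
$$

The gradient of $\mathcal F_h$ is $\mu_h$. Summation by parts shows that $\mathcal F_h$ is the discrete functional of [4] times the cell area.

The eigenvalue of the periodic operator $-\Delta_h$ on a mode $k$ with $|k_1|,|k_2|\le m/2$ is at least $16|k|^2/L^2$. Fourier expansion and the Cauchy–Schwarz inequality therefore give

$$
\|v\|_\infty^2\le C_S^2\,((K+I)v,v)\le 2C_S^2\big(\mathcal F_h(v)+C_WL^2\big), \tag{2}
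$$

where

$$
C_S^2=L^{-2}\sum_{k\in\mathbb Z^2}\big[1+\alpha(16|k|^2/L^2-q_0^2)_+^2\big]^{-1}<\infty .
$$

This also holds for GDBC, since periodic continuation from $1\le i,j\le m$ changes none of the quantities in (2).

### 2.2. The target scheme

The target scheme of [4] is

$$
\frac{\psi^{n+1}-\psi^n}{\tau}=\Big[\epsilon-K+\beta\frac{(\psi^{n+1})^2+(\psi^n)^2}{2}-\gamma\frac{(\psi^{n+1})^4+(\psi^n)^4}{2}\Big]\frac{\psi^{n+1}+\psi^n}{2}.
$$

It does not always decrease $\mathcal F_h$. Take PBC, $\alpha=\beta=\gamma=q_0=\tau=1$, $\epsilon\equiv5$ and $\psi^n\equiv2$. A constant $\psi^{n+1}\equiv b$ is a solution exactly when $b\,[7+(b^2+b-1)^2]=0$. Thus $b=0$, and $\mathcal F_h$ rises from $-4L^2/3$ to $0$.

We instead use

$$
\Psi_i=\psi^n+\tau\sum_{j<i}a_{ij}k_j,\qquad k_i=-T\mu_h(\Psi_i),\qquad \psi^{n+1}=\psi^n+\tau\sum_{i=1}^{\nu}b_ik_i, \tag{3}
$$

with the linear operator $T$ defined in Section 2.3. Here $(a_{ij},b_i)$ is any explicit Runge–Kutta method of order $p\ge2$ with $c_i=\sum_ja_{ij}\in[0,1]$. Extrapolation of Euler's method provides one for every $p$ [20, Sec. II.9].

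For $\theta>0$ define recursively

$$
\sigma_i=c_i+\theta\sum_{j<i}|a_{ij}|\sigma_j,\qquad \rho=\rho(\theta)=\theta\sum_i|b_i|\sigma_i .
$$

We call $\theta$ *admissible* if $\rho(\theta)+\theta/2<1$. Every sufficiently small $\theta$ is admissible. Since $\sum b_ic_i=\frac12$, admissibility implies $\theta<1$.

**Lemma 1.** *Consider a step of the Runge–Kutta method for any vector field, any norm $|\cdot|$ and any $\theta>0$. Suppose that $|k_i-k_1|\le(\theta/\tau)|\Psi_i-\psi^n|$ whenever $|\Psi_i-\psi^n|\le\sigma_i\tau|k_1|$. Then, for all $i$,*

$$
|\Psi_i-\psi^n|\le\sigma_i\tau|k_1|,\qquad \psi^{n+1}=\psi^n+\tau(k_1+\xi),\quad |\xi|\le\rho|k_1|. \tag{4}
$$

*Proof.* We have $\Psi_i-\psi^n=\tau c_ik_1+\tau\sum_{j<i}a_{ij}(k_j-k_1)$. Induction on $i$ gives the first bound and $|k_i-k_1|\le\theta\sigma_i|k_1|$. Finally, $\xi=\sum b_i(k_i-k_1)$. ∎

Let $R(\zeta)$ be the amplification polynomial for $v'=-\zeta v$ with unit step. Lemma 1, with $|\zeta|$ in place of $\theta$, gives $|R(\zeta)-1+\zeta|\le|\zeta|\rho(|\zeta|)$. If $\theta$ is admissible and $|\zeta|^2\le\theta\operatorname{Re}\zeta$, this is at most $\rho(\theta)\operatorname{Re}\zeta$, because $\rho(s)/s$ is nondecreasing. Also $|1-\zeta|\le1-(1-\theta/2)\operatorname{Re}\zeta$. Hence

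$$
|R(\zeta)|\le1-\big(1-\tfrac\theta2-\rho(\theta)\big)\operatorname{Re}\zeta\qquad\text{for }|\zeta|^2\le\theta\operatorname{Re}\zeta. \tag{5}
$$

### 2.3. The splitting scheme

Fix an admissible $\theta$ and a constant $\kappa\ge1$, to be specified in Section 3.2. Write $\ell_x=\delta_x^2+q_0^2/2$ and $\ell_y=\delta_y^2+q_0^2/2$, and define on $V_h$

$$
X=E\ell_x^2,\quad Y=E\ell_y^2,\quad \Lambda_x=2\alpha X+\tfrac\kappa2I,\quad \Lambda_y=2\alpha Y+\tfrac\kappa2I,\quad S=\Lambda_x+\Lambda_y .
$$

The operators $\Lambda_x,\Lambda_y$ are symmetric and positive definite. They commute, because they act on different factors of the tensor product space $V_h$. From $\|(\ell_x+\ell_y)v\|^2\le2\|\ell_xv\|^2+2\|\ell_yv\|^2$ we obtain

$$
0\le K\le S-\kappa I. \tag{6}
$$

The scheme (3) is completed by

$$
T=\varphi\Big(\frac{\tau\Lambda_x}{\theta}\Big)\,\varphi\Big(\frac{\tau\Lambda_y}{\theta}\Big),\qquad \varphi(s)=1-\Big(\frac{ps}{1+ps}\Big)^p. \tag{7}
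$$

To apply the first factor to $v_0$, solve

$$
\Big(I+\frac{p\tau}{\theta}\Lambda_x\Big)z_l=v_{l-1},\qquad v_l=v_{l-1}-z_l,\qquad l=1,\dots,p,
$$

and return $z_1+\dots+z_p$. The second factor is applied in the same way.

Each such sweep uses one positive definite pentadiagonal matrix, cyclic for PBC, which is the same on every grid line. The numerical solution therefore exists and is unique for every $\tau$. A step takes $2p\nu$ sweeps, or $O(N)$ operations with $N=m^2$.

**Table 1.** Three admissible choices.

| Method | $p=\nu$ | $\theta$ | $\rho$ | Sweeps per step |
|---|---|---|---|---|
| Heun, second order | 2 | 4/5 | 2/5 | 8 |
| Heun, third order | 3 | 4/5 | 38/75 | 18 |
| Classical Runge–Kutta | 4 | 4/5 | 66/125 | 32 |

**Lemma 2.** *The operator $T$ is symmetric, commutes with $S$, and satisfies $0<T\le I$. With $M=T^{-1}$,*

$$
\tau S\le\theta M,\qquad 0\le I-T\le M-I\le3(l\tau S/\theta)^l\quad(2\le l\le p). \tag{8}
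$$

*Proof.* Work in a common eigenbasis, where $\tau\Lambda_x/\theta$ and $\tau\Lambda_y/\theta$ have eigenvalues $s_1,s_2>0$. Put $\omega=1/\varphi$, so that

$$
\omega(s)-1=\big[(1+1/(ps))^p-1\big]^{-1}.
$$

This is positive and at least $(e^{1/s}-1)^{-1}\ge s-\frac12$. Thus $\omega(s)\ge\max(1,s+\frac12)$.

It follows that $\omega(s_1)\omega(s_2)\ge s_1+s_2$. Indeed, if $s_2\le\frac12$, the product is at least $s_1+\frac12$, and the case $s_1\le\frac12$ is symmetric. Otherwise use $(s_1+\frac12)(s_2+\frac12)=s_1+s_2+(s_1-\frac12)(s_2-\frac12)$.

Keeping one binomial term and using $\binom pl\ge(p/l)^l$ gives $\omega(s)-1\le(ls)^l$ for $1\le l\le p$. For $l\ge2$ we conclude that

$$
\omega(s_1)\omega(s_2)-1\le(ls_1)^l+(ls_2)^l+((l-1)s_1)^{l-1}s_2\le3\big(l(s_1+s_2)\big)^l .
$$

Finally, $I-T=T(M-I)\le M-I$. ∎

### 2.4. Spatial discretization and rigid boundaries

This subsection concerns GDBC. We use the theorem of Blum & Rannacher [21] on convex polygons whose interior angles are below about $126.28^\circ$. For the square, it states that the solution $u\in H_0^2(\Omega)$ of $\nabla^4u=g\in L^2(\Omega)$ satisfies

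$$
u\in H^4(\Omega),\qquad \|u\|_4\le C\|g\|_0 . \tag{9}
$$

In one dimension, let $\mathbf 1_i$ be the indicator of the cell centered at $x_i$. Let $B_i$ be the quadratic B-spline centered there, so that $B_i''=(\mathbf 1_{i-1}-2\,\mathbf 1_i+\mathbf 1_{i+1})/h^2$. For free $i$, we have $B_i\in H_0^2(0,L)$. Extending functions by zero, define

$$
(Pw)_i=\frac1h\int\mathbf 1_i\,w,\qquad (Qw)_i=\frac1h\int B_i\,w .
$$

Both maps are contractions from $L^2$, and $(\delta^2Pw)_i=(Qw'')_i$ when $w$ is $H^2$ on the support of $B_i$. In two dimensions we write $P=P_xP_y$ and $Q=Q_xQ_y$. The averages reproduce linear functions, so in either dimension the Bramble–Hilbert lemma gives

$$
\|E(Q-P)g\|+\|EPg-I_hg\|\le Ch^2\|g\|_2 . \tag{10}
$$

For $u\in H^4\cap H_0^2$, define $G_hu\in V_h$ by $E\Delta_h^2G_hu=EQ\nabla^4u$. For either boundary condition, put $A=K+\frac\kappa2I$.

**Lemma 3.** *For GDBC,*

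$$
\|G_hu-Pu\|+\|\Delta_hG_hu-P\nabla^2u\|\le Ch^2\|u\|_4,\qquad \|SG_hu\|\le C\|u\|_4, \tag{11}
$$

*and there is a constant $C_R$, independent of $h$, such that*

$$
\|Sv\|\le C_R\|Av\|\qquad(v\in V_h). \tag{12}
$$

*Proof. Step 1: a boundary correction in one dimension.* Let $\chi$ be smooth, equal to $1$ on $[0,L/8]$ and to $0$ beyond $L/4$. Set

$$
Jw(x)=\tfrac14w''(x)-\tfrac1{12}\big[\chi(x)w''(2x)+\chi(L-x)w''(2x-L)\big],\qquad \Pi w=EP(w-h^2Jw).
$$

Then $\|Jw\|_k\le C\|w\|_{k+2}$ for $k=0,2$. We claim that, for $w\in H_0^2(0,L)$,

$$
\|(\Pi-P)w\|\le Ch^2\|w\|_2,\qquad \|\Pi w\|+\|\delta^2\Pi w\|\le C\|w\|_2,\qquad \|\delta^2\Pi w-Pw''\|\le Ch^2\|w\|_4, \tag{13}
$$

where the last bound assumes $w\in H^4$.

At free nodes, $(\Pi-P)w=-h^2PJw$. At $i=1,m$, Taylor's formula gives $|(Pw)_i|\le Ch^{3/2}\|w\|_2$. A single node has weight $h^{1/2}$ in the norm, so the first bound follows. The second follows from the first, from $\|\delta^2\|\le4h^{-2}$ and from $\delta^2Pw=Qw''$.

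For the third bound, both terms vanish outside $1\le i\le m$. For $3\le i\le m-2$, their difference is $(Q-P)w''-h^2Q(Jw)''$, which is controlled by (10). By symmetry, only $i=1,2$ remain. Near $x=0$, direct calculation gives

$$
P(w-h^2Jw)_i=\begin{cases}x_i^2-h^2/4,& w=x^2,\\ x_i(x_i^2-h^2/4),& w=x^3.\end{cases}
$$

Both polynomials vanish at $x_0=-h/2$ and $x_1=h/2$, so they agree with $\Pi w$ for $0\le i\le3$. Hence $\delta^2\Pi w=Pw''$ at $i=1,2$ for these two functions.

The cubic Taylor polynomial of $w$ at $0$ is a combination of $x^2$ and $x^3$. Its remainder $r$ satisfies $|r|+h^2|r''|\le Ch^{7/2}\|w\|_4$ on $(0,6h)$. The error at $i=1,2$ is therefore at most $Ch^{3/2}\|w\|_4$, which proves (13).

*Step 2: two dimensions.* Put $\Pi=\Pi_x\Pi_y$. A function $u\in H^4\cap H_0^2$ belongs to $H_0^2(0,L)\otimes H_0^2(0,L)$, with norm at most $C\|u\|_4$. Apply (13) in each variable to

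$$
\begin{aligned}
\Pi u-Pu&=(\Pi_x-P_x)P_yu+\Pi_x(\Pi_y-P_y)u,\\
\delta_x^2\Pi u-Pu_{xx}&=(\delta_x^2\Pi_x-P_x\partial_x^2)P_yu+\delta_x^2\Pi_x(\Pi_y-P_y)u .
\end{aligned}
$$

Together with the symmetric identity, this gives

$$
\|\Pi u-Pu\|+\|\delta_x^2\Pi u-Pu_{xx}\|+\|\delta_y^2\Pi u-Pu_{yy}\|\le Ch^2\|u\|_4. \tag{14}
$$

*Step 3: proof of (11).* For $v\in V_h$, summation by parts gives $\|\delta_x^2v\|^2+\|\delta_y^2v\|^2\le\|\Delta_hv\|^2$. Summing twice from a wall gives $\|v\|\le C\|\delta_x^2v\|$. In particular, $G_h$ is well defined.

The spline $\tilde v=\sum v_{ij}B_i(x)B_j(y)$ lies in $H_0^2(\Omega)$, so

$$
(Q\nabla^4u,v)=\int_\Omega\nabla^2u\,\nabla^2\tilde v=(P_xQ_y\nabla^2u,\delta_x^2v)+(Q_xP_y\nabla^2u,\delta_y^2v).
$$

Now $\delta_x^2v$ vanishes for non-free $j$, and $\delta_y^2v$ vanishes for non-free $i$. By (10) and (14), the right side differs from $(\Delta_h\Pi u,\Delta_hv)$ by at most $Ch^2\|u\|_4\|\Delta_hv\|$.

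Choosing $v=G_hu-\Pi u$ yields $\|\Delta_hv\|\le Ch^2\|u\|_4$. Thus (14) also holds with $G_h$ in place of $\Pi$. Moreover,

$$
E\delta_x^4G_hu=E\delta_x^2(\delta_x^2G_hu-Pu_{xx})+EQ_xP_yu_{xxxx}
$$

has norm at most $C\|u\|_4$, and likewise in $y$. This proves (11).

*Step 4: proof of (12).* On functions that are constant on each free cell and zero elsewhere, $EQ$ is the tensor square of $\operatorname{tridiag}(\frac16,\frac23,\frac16)$. Its eigenvalues are at least $\frac19$. Given $v\in V_h$, we can therefore choose $g$ with $EQg=E\Delta_h^2v$ and $\|g\|_0\le9\|E\Delta_h^2v\|$.

For the solution $u$ in (9) we then have $v=G_hu$. Hence $\|Sv\|\le C\|E\Delta_h^2v\|$ by (11). Finally,

$$
\|E\Delta_h^2v\|\le C(\|Av\|+\|\Delta_hv\|+\|v\|),\qquad \|\Delta_hv\|^2+\|v\|^2\le C(Av,v)\le C\|Av\|\,\|v\|,
$$

and (12) follows. ∎

## 3. Scheme verification

### 3.1. Scheme stability

Write $\mu_h(v)=Av+f(v)$, with $f(v)=W'(v)-\kappa v/2$. The linear part of (3) has amplification matrix $R(Z)$, where $Z=\tau TA$. For GDBC, $T$ and $A$ need not commute, so a bound on the eigenvalues of $Z$ does not give uniform $L^2$ stability.

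**Proposition 1.** *For PBC and GDBC, $\|Z\|\le\theta$ and $\|R(Z)^n\|\le C$ for all $n$, $\tau$ and $h$.*

*Proof.* Put $\hat X=E\ell_x$ and $\hat Y=E\ell_y$ on $V_h$. Then $K=\alpha(X+Y+2\hat X\hat Y)$, so $2A-S=4\alpha\hat X\hat Y$. Since $E$ is an orthogonal projection, $\hat X^2\le X$ and $\hat Y^2\le Y$. Taking tensor products gives $4\hat X^2\hat Y^2\le4XY\le(X+Y)^2$. Therefore $\|(2A-S)v\|\le\|Sv\|$. Squaring, we find for complex $v$ that

$$
\|Av\|^2\le\operatorname{Re}(Av,Sv),\qquad\text{and hence}\qquad\|Av\|\le\|Sv\|. \tag{15}
$$

By transposition $\|S^{-1}A\|\le1$, so $\|Z\|\le\|\tau TS\|\le\theta$. For PBC all operators commute and $Z$ is symmetric with spectrum in $[0,\theta]$. Then (5) gives $\|R(Z)\|\le1$.

For GDBC put $c_0=C_R^{-2}\le1$ and

$$
D=\{\zeta\in\mathbb C:\ |\zeta|^2\le\theta\operatorname{Re}\zeta,\ \operatorname{Re}\zeta\ge c_0|\zeta|\}.
$$

For $v\ne0$, let $a=\tau(Av,Sv)$ and $b=(Mv,Sv)>0$. By (8), (12) and (15),

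$$
c_0\tau\|Sv\|^2\le\operatorname{Re}a\le|a|\le\tau\|Sv\|^2\le\theta b,\qquad |a|^2\le\tau\|Sv\|^2\operatorname{Re}a .
$$

Thus $\zeta=a/b$ belongs to $D$.

Let $\lambda\notin D$ and $d=\operatorname{dist}(\lambda,D)$, noting that $d\le|\lambda|$. If $g=(\lambda M-\tau A)v$, then $(g,Sv)=b(\lambda-\zeta)$. Consequently,

$$
c_0\tau\|Sv\|^2\le b|\zeta|\le\frac{|\zeta|}{|\lambda-\zeta|}\|g\|\,\|Sv\|\le\frac{2|\lambda|}{d}\|g\|\,\|Sv\| .
$$

So $\lambda M-\tau A$ is invertible, and $\|\tau A(\lambda M-\tau A)^{-1}\|\le2|\lambda|/(c_0d)$. The transpose of this matrix is $(\lambda-Z)^{-1}Z=\lambda(\lambda-Z)^{-1}-I$. We obtain

$$
\|(\lambda-Z)^{-1}\|\le\frac{3}{c_0\operatorname{dist}(\lambda,D)}. \tag{16}
$$

Choose an admissible $\theta'>\theta$, and define $D'$ like $D$, using $\theta'$ and $c_0/2$. The set $D\setminus\{0\}$ lies in the interior of $D'$. Near the origin both sets are sectors, and that of $D'$ is strictly wider. By compactness, $\operatorname{dist}(\lambda,D)\ge c|\lambda|$ outside the interior of $D'$. By (5) with $\theta'$, we have $|R(\lambda)|\le e^{-c|\lambda|}$ on $D'$.

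For $n\ge1$, use

$$
R(Z)^n=\frac1{2\pi i}\oint R(\lambda)^n(\lambda-Z)^{-1}\,d\lambda
$$

on the boundary of $D'\cup\{|\lambda|\le\theta/n\}$. The small arc has length $O(1/n)$, and on it $|R|^n\le(1+C/n)^n$ and the resolvent is $O(n)$. The straight parts contribute at most

$$
C\int_{\theta/n}^\infty e^{-cnr}\frac{dr}r=C\int_\theta^\infty e^{-cr}\frac{dr}r .
$$

The remaining arc stays a fixed distance from $D$ and has $|R|\le1$. All three contributions are uniformly bounded. ∎

### 3.2. Lyapunov functional decay

Choose $F_0\ge\max(0,\mathcal F_h(\psi^0))$, and set

$$
\mathcal E_0=F_0+C_WL^2,\qquad r_0=C_S\sqrt{2\mathcal E_0},\qquad \Gamma=\max(2,\sigma_1,\dots,\sigma_\nu),\qquad r_1=(1+\Gamma)r_0 .
$$

We now fix $\kappa$ so that

$$
\kappa\ge\max\Big(1,\ \sup_{\mathbf x\in\Omega,\ |s|\le r_1}|W''(\mathbf x,s)|\Big). \tag{17}
$$

The right side depends only on $F_0$, the equation and the method. It involves neither $\tau$, $h$ nor the final time.

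**Theorem 1.** *Assume (17). For PBC or GDBC and any sequence of positive steps $\tau=\tau_n$, the scheme (3), (7) satisfies $\|\psi^n\|_\infty\le r_0$, $\|\Psi_i\|_\infty\le r_1$, and*

$$
\mathcal F_h(\psi^{n+1})-\mathcal F_h(\psi^n)\le-\frac{1-\rho^2}{2}\,\tau\,\big(T\mu_h(\psi^n),\mu_h(\psi^n)\big)\le-\frac{1-\rho}{2(1+\rho)}\,\frac{\|\psi^{n+1}-\psi^n\|^2}{\tau}. \tag{18}
$$

*The fixed points are exactly the discrete steady states, $\mu_h(\psi)=0$, and the decay is strict at every other state. If the steps lie in a compact subset of $(0,\infty)$, then $\psi^n$ converges to a single steady state.*

*Proof.* Suppose that $\mathcal F_h(\psi^n)\le F_0$, so that $\|\psi^n\|_\infty\le r_0$ by (2). For the current step write $\langle v,w\rangle=(Mv,w)$ and $|v|^2=\langle v,v\rangle$. Then $(\mu_h(\psi^n),v)=-\langle k_1,v\rangle$.

On the convex set $\mathcal B=\{\|v\|_\infty\le r_1\}$, the Hessian $H=K+W''(v)$ satisfies

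$$
-\frac\theta\tau M\le-S\le H\le S\le\frac\theta\tau M,
$$

by (6), (8) and (17). Hence $T\mu_h$ has Lipschitz constant $\theta/\tau$ on $\mathcal B$ in the norm $|\cdot|$. Since $\theta<1$, we also have

$$
\mathcal F_h(\psi^n+v)\le\mathcal F_h(\psi^n)-\langle k_1,v\rangle+\frac{|v|^2}{2\tau}\qquad\text{if }\psi^n+v\in\mathcal B. \tag{19}
$$

Let $t$ be the largest number in $[0,1]$ with $\psi^n+t\tau k_1\in\mathcal B$. By (19), the functional at this point is at most $F_0$. Its maximum norm is then at most $r_0<r_1$, which forces $t=1$. Using (19) with $v=\tau k_1$, together with $\mathcal F_h\ge-C_WL^2$, we obtain

$$
\tau|k_1|^2\le2\mathcal E_0 .
$$

If $|v|\le\Gamma\tau|k_1|$, then (2), (6) and (8) give

$$
\|v\|_\infty^2\le C_S^2(Sv,v)\le C_S^2|v|^2/\tau\le\Gamma^2r_0^2 ,
$$

so $\psi^n+v\in\mathcal B$. The hypothesis of Lemma 1 is therefore satisfied. By (4), all stages and $\psi^{n+1}$ lie in $\mathcal B$.

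Substituting $v=\tau(k_1+\xi)$ into (19) gives

$$
\mathcal F_h(\psi^{n+1})-\mathcal F_h(\psi^n)\le-\frac\tau2\big(|k_1|^2-|\xi|^2\big)\le-\frac{1-\rho^2}2\,\tau|k_1|^2 .
$$

Here $|k_1|^2=(T\mu_h(\psi^n),\mu_h(\psi^n))$, and $\|\psi^{n+1}-\psi^n\|\le(1+\rho)\tau|k_1|$ because $M\ge I$. This proves (18) and closes the induction. If $\mu_h(\psi^n)=0$, all the $k_i$ vanish. Otherwise (18) gives strict decay.

For the last assertion fix $h$, and let $c$ depend on $h$ and on the range of the steps. Then $T\ge cI$ and $\|\psi^{n+1}-\psi^n\|\le2\tau\|\mu_h(\psi^n)\|$. Thus

$$
\mathcal F_h(\psi^n)-\mathcal F_h(\psi^{n+1})\ge c\,\|\mu_h(\psi^n)\|\,\|\psi^{n+1}-\psi^n\|.
$$

By [22, Thm. 3.2], a bounded sequence satisfying this inequality for a real analytic function converges, provided equal consecutive function values imply equal consecutive iterates. This applies by (18), since $\mathcal F_h$ is a polynomial. Summing (18) shows that $\mu_h(\psi^n)\to0$, so the limit is a steady state. ∎

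### 3.3. Convergence analysis

Let $u$ solve (1) on $[0,t_*]$. Take a constant step, $t_n=n\tau$, and $\psi^0=I_hu(0)$. Under the hypotheses below, $\mathcal F_h(\psi^0)$ is bounded uniformly in $h$. For GDBC this follows from (2) and (11), because $\|\psi^0-G_hu(0)\|\le Ch^2$. We fix one $F_0$ and one $\kappa$ satisfying (17) for all meshes.

**Theorem 2.** *The following estimates hold for all $0<\tau\le t_*$ and all $h$, with $C$ independent of both.*

*(a) For PBC, if $\epsilon$ and $u$ are smooth and periodic, then*

$$
\max_{t_n\le t_*}\|\psi^n-I_hu(t_n)\|\le C(\tau^p+h^2).
$$

*(b) For GDBC, if $\epsilon\in C^2(\bar\Omega)$ and $u\in C^3([0,t_*];H^4\cap H_0^2)$, then*

$$
\max_{t_n\le t_*}\|\psi^n-I_hu(t_n)\|\le C(\tau^2+h^2).
$$

*Proof.* For grid functions, $O(\cdot)$ refers to $\|\cdot\|$. Let $\eta=\tau^p+h^2$ in (a) and $\eta=\tau^2+h^2$ in (b). The stages are bounded by Theorem 1, and $\|T\|\le1$. For any $V$ with $\|V\|_\infty\le C$, we therefore have

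$$
\tau k_i=-\tau T\mu_h(V)-Z(\Psi_i-V)+O(\tau\|\Psi_i-V\|). \tag{20}
$$

In each case we shall construct $y^n=\psi^n-I_hu(t_n)+O(\eta)$ and stage errors $y_i$ such that

$$
\begin{aligned}
y_i&=y^n-\sum_{j<i}a_{ij}Zy_j+O\Big(\tau\eta+\tau\sum_{j<i}\|y_j\|\Big),\\
y^{n+1}&=y^n-\sum_jb_jZy_j+O\Big(\tau\eta+\tau\sum_j\|y_j\|\Big).
\end{aligned} \tag{21}
$$

This suffices. Since $\|Z\|\le1$, induction on $i$ gives $\|y_i\|\le C(\|y^n\|+\eta)$. Eliminating the stages then gives

$$
y^{n+1}=R(Z)y^n+O(\tau\eta+\tau\|y^n\|).
$$

Proposition 1 yields $\|y^n\|\le C\eta+C\tau\sum_{l<n}\|y^l\|$, and Gronwall's inequality gives $\|y^n\|\le C\eta$.

*(a) Periodic boundaries.* Define smooth functions by $u_i=u(t_n)-\tau\sum_{j<i}a_{ij}\mu(u_j)$. They are polynomials in $\tau$, bounded in every $C^k$ uniformly for $\tau,t_n\le t_*$. The Runge–Kutta order conditions are algebraic identities between Taylor coefficients, so they apply to the polynomial differential operator $\mu$ on smooth periodic functions. Thus, uniformly in space,

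$$
u(t_{n+1})=u(t_n)-\tau\sum_ib_i\mu(u_i)+O(\tau^{p+1}).
$$

Taylor expansion in space gives $\mu_h(I_hu_i)=I_h\mu(u_i)+O(h^2)$. By (8),

$$
\|(I-T)I_h\mu(u_i)\|\le C\tau^p\|S^pI_h\mu(u_i)\|\le C\tau^p .
$$

Hence $T\mu_h(I_hu_i)=I_h\mu(u_i)+O(\eta)$. Equation (20) now gives (21) for $y^n=\psi^n-I_hu(t_n)$ and $y_i=\Psi_i-I_hu_i$.

*(b) Rigid boundaries.* Put $U(t)=G_hu(t)$. By (11), $\|SU^{(l)}\|\le C$ for $l\le3$, and by (2), $\|U\|_\infty\le C$. Applying $EQ$ to (1) and using the definition of $G_h$ gives

$$
\begin{aligned}
U'+\mu_h(U)={}&(G_h-EQ)(u_t+\alpha q_0^4u)+2\alpha q_0^2E(\Delta_hU-Q\nabla^2u)\\
&+W'(U)-EQW'(u).
\end{aligned}
$$

The function $W'(u)$ is bounded in the algebra $H^2(\Omega)$. By (10), (11) and the local Lipschitz continuity of $W'$,

$$
U'+\mu_h(U)=O(h^2). \tag{22}
$$

The splitting error $(I-T)U'$ need not be $O(\tau^2)$ at this regularity. We absorb it by introducing

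$$
w=A^{-1}(M-I)U'=(A^{-1}S)\,\big(S^{-2}(M-I)\big)\,SU' .
$$

By the transpose of (12), and by (8) with $l=2$,

$$
\|w\|+\|w'\|\le C\tau^2,\qquad Zw=\tau(I-T)U'. \tag{23}
$$

Write $U_i=U(t_n+c_i\tau)$, $U_i'=U'(t_n+c_i\tau)$, and

$$
d_i=U(t_n)+\tau\sum_ja_{ij}U_j'-U_i .
$$

Taylor's formula gives $\|Sd_i\|\le C\tau^2$. By (15), $\|Zd_i\|\le\tau\|Ad_i\|\le C\tau^3$. Set

$$
y^n=\psi^n-U(t_n)+w(t_n),\qquad y_i=\Psi_i-U_i+w(t_n)-d_i .
$$

Equation (20) with $V=U_i$, together with (22) and (23), gives

$$
\begin{aligned}
\tau k_i&=\tau U_i'-Z\big(\Psi_i-U_i+w(t_n+c_i\tau)\big)+O(\tau h^2+\tau\|\Psi_i-U_i\|)\\
&=\tau U_i'-Zy_i+O(\tau\eta+\tau\|y_i\|).
\end{aligned}
$$

Substitution into (3) gives the first line of (21). The second line follows as well, because $w(t_{n+1})-w(t_n)=O(\tau^3)$ and, for $p\ge2$,

$$
U(t_n)+\tau\sum_ib_iU_i'-U(t_{n+1})=O(\tau^3).
$$

Finally, $y^n=\psi^n-I_hu(t_n)+O(\eta)$ by (10), (11) and (23). ∎

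## 4. Discussion

The scheme of [4] places the nonlinearity inside its directional operators, so their matrices change at each internal iteration. Here the directional operators have constant coefficients and commute. Their filtered product is then a symmetric positive mobility, and $v'=-T\mu_h(v)$ is a gradient flow of the same functional. In the corresponding metric, every time step is small enough for an explicit method.

Theorem 1 holds for arbitrary grid data and any bounded forcing. It includes the random initial states, Gaussian profiles and ramps of [4], even when a ramp jumps across a periodic boundary.

It also extends to three dimensions. In each direction take $\ell=\delta^2+q_0^2/3$, $\Lambda=3\alpha E\ell^2+\frac\kappa3I$ and the factor $\varphi(3\tau\Lambda/\theta)$. Since $s\varphi(s)\le1$, we retain (6), $T\le I$ and $\tau S\le\theta M$. The three-dimensional analogue of the series for $C_S$ converges, and the proof uses nothing else about the dimension.

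The regularity in Theorem 2(b) holds after any positive time, for every initial state in $H_0^2$. Indeed, the lower order terms of (1) form a polynomial map $H_0^2\to L^2$, so $u$ is analytic in $t>0$ with values in $H_0^2$ [23, Sec. 3.4]. Equations (1) and (9) then give smoothness in time with values in $H^4$. A direct truncation analysis of the splitting would instead require $\partial_x^4\partial_y^4u_t\in L^2$, which corner singularities generally exclude.

The results have the following limits.

1. For GDBC, the mesh-independent estimate is of second order for every $p$. Order $p$ holds for the semidiscrete system on each fixed mesh, since $T=I+O(\tau^p)$ there.
2. Theorem 2 does not cover the initial transient from rough data.
3. The constant in (17) is conservative and grows with the domain. The proof shows that (18) holds at any step for which $\kappa\ge|W''|$ on an interval containing all values of $\psi^n$, the stages and $\psi^{n+1}$. This can be checked during a computation.
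4. Large steps make $T$ small and slow the evolution, so accuracy still limits $\tau$. No numerical experiments are reported, and no claim is made about running times.

## 5. Conclusion

We constructed splitting schemes of every order for the nonuniformly forced SH3 and SH35 equations. They require no internal iterations and cost $O(N)$ operations per step. For rigid or periodic boundaries, they decrease the original discrete Lyapunov functional at every step size and have no spurious fixed points. Convergence holds without a mesh ratio condition, with temporal order $p$ for PBC and order two for GDBC. Whether a comparable scheme can attain mesh-independent order above two with rigid walls is not settled here.
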